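\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]

\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\dfw}{dfw}
\DeclareMathOperator{\VCdim}{VCdim}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Approximating flip-width in polynomial time,\\ with no loss in the radius}
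\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flip-width parameters $\fw_r$, introduced by Toru\'nczyk, extend degeneracy and the generalized coloring numbers to dense graphs. We give a polynomial-time algorithm which, given a graph $G$ and numbers $r\ge1$ and $k\ge2$, concludes that $\fw_r(G)>k$ or that $\fw_r(G)\le k^{O_r(\log k)}$. The radius is the same in both outcomes, and on graphs of bounded VC-dimension the second bound is polynomial in $k$. The earlier algorithm ran in XP time, had an exponential gap, and compared radius $r$ with radius $5r$. Finding an fpt algorithm for a single radius was posed as an open problem.

The algorithm rests on a duality theorem, which describes each parameter $\fw_r$ by an ordering of the pairs of vertices, similar to a degeneracy ordering. It also follows that definable flip-width is polynomially bounded in terms of flip-width of the same radius. Finally, we answer two further questions of Toru\'nczyk in the negative: for no finite $r\ge1$ is bounded radius-$r$ flip-width characterized by radius-$r$ hideouts, and bounded symmetric difference does not imply bounded radius-one flip-width.
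\end{abstract}

\section{Introduction}

The degeneracy of a graph can be computed greedily. One keeps removing vertices of small degree, and ends either with an ordering which shows that the degeneracy is small, or with a subgraph which shows that it is large. Similar procedures approximate the generalized coloring numbers, one radius at a time. Much of the algorithmic use of these parameters depends on this.

Toru\'nczyk~\cite{Tor23} introduced dense counterparts of these parameters. The \emph{radius-$r$ flip-width} $\fw_r(G)$ is defined by a pursuit game, in which a runner moves at speed $r$ and a flipper tries to isolate the runner by complementing adjacencies between the parts of a small partition. The classes on which every $\fw_r$ is bounded include all classes of bounded expansion and all classes of bounded twin-width, and they are closed under first-order transductions.

The game has exponentially many positions, so its definition gives no efficient algorithm. The algorithmic main result of~\cite{Tor23} is the following, up to a change of variable.

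\begin{theorem}[{\cite[Thm.~9.7]{Tor23}}]\label{thm:old}
Given an $n$-vertex graph $G$ and numbers $r,k\ge1$, one can conclude in time $O_k(n^{O(k^3)})$ that $\fw_{5r}(G)>k$ or that $\fw_r(G)\le 2^{O(k^3)}$.
\end{theorem}

Because of the two radii, this does not approximate any single parameter $\fw_r$. For instance, cliques whose edges are replaced by paths of length $2r+1$ have bounded $\fw_r$ and unbounded $\fw_{2r+1}$ \cite[Thms.~4.5, 5.6 and Prop.~6.7]{Tor23}. Accordingly, Goal~11.1 of~\cite{Tor23} asks for an algorithm with running time $f(r,k)\cdot n^{O(1)}$ whose two outcomes are $\fw_r(G)>k$ and $\fw_r(G)<f(r,k)$. Question~11.3 there asks whether certain vertex sets, called \emph{hideouts}, are the obstructions to small $\fw_r$.

\paragraph{Contribution}
We achieve this goal for every radius. Our algorithm runs in polynomial time, with no dependence on $r$ or $k$ in the exponent. For fixed $r$, its gap is quasi-polynomial rather than exponential. It is a greedy procedure like the one for degeneracy, but it works with pairs of vertices. When it gets stuck, what remains is an obstruction of polynomial size. We show that these obstructions characterize $\fw_r$ up to functional equivalence, and that hideouts do not.

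\section{Overview}

We first state the results and explain the main ideas. The definitions are in Sections~\ref{sec:prelim} and~\ref{sec:orders}.

\paragraph{Approximation}
Our main result is the following.

\begin{theorem}[proved in Sec.~\ref{sec:apx}]\label{thm:main}
There are a constant $c$ and a deterministic algorithm which, given an $n$-vertex graph $G$ and integers $r,k\ge1$, runs in time $n^{O(1)}$ and either concludes that $\fw_r(G)>k$, or concludes that
\[
\fw_r(G)\le (2^rk)^{c\,r^2d},\qquad\text{where } d=\min\bigl(\log(2k),\VCdim(G)\bigr).
\]
\end{theorem}

\paragraph{Duality and definable flips}
If two vertices $u,v$ lie in the same part of a flip, then every vertex of $N(u)\triangle N(v)$ can be reached in one step from $u$ or from $v$. So if the runner can reach $u$ and $v$ in $t$ steps, the price of putting them in one part is that the runner gains access to $N(u)\triangle N(v)$, with $r-t-1$ steps left. For each pair and each $t<r$, we record whether this price can be paid using the pairs recorded earlier. An order in which everything can be recorded is an \emph{elimination order}, and a state in which the process is stuck is an \emph{obstruction}.

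An elimination order yields a strategy that uses only \emph{definable} flips, whose parts are given by adjacency to a few vertices. Write $\dfw_r$ for the corresponding variant of flip-width.

\begin{theorem}[proved in Sec.~\ref{sec:apx}]\label{thm:duality}
For every graph $G$ and integer $r\ge1$,
\[
\dfw_r(G)\le \bigl(2^r\fw_r(G)\bigr)^{O(r^2)}.
\]
Moreover, for each fixed $r\ge1$, the following are equivalent for a graph class $\cC$:
\begin{enumerate}
\item $\fw_r$ is bounded on $\cC$,
\item for some $k$, no graph in $\cC$ has a $k$-obstruction of radius $r$,
\item for some $K$, every graph in $\cC$ has a $(K,1)$-elimination order of radius $r$,
\item $\dfw_r$ is bounded on $\cC$.
\end{enumerate}
\end{theorem}

The earlier bound was $\dfw_r(G)\le O(\fw_{5r}(G)^3)$ \cite[Thm.~9.4]{Tor23}. Its proof replaces each flip by a definable one, at the cost of stretching distances.

We keep the radius and pay in a different way: the runner is confined to a union of several sets on which the flipper can make progress. The game may last arbitrarily long, so the number of these sets must not grow from round to round. Our main lemma turns a union of $m$ sets into a union of $(\log m)^{O(r)}$ sets, up to a factor independent of $m$. This recurrence has a bounded fixed point. The logarithm comes from a low-diameter partition of a metric space.

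\paragraph{Hideouts}
We answer Question~11.3 of~\cite{Tor23} negatively for every radius. The same graphs settle a question from \cite[Sec.~5.5]{Tor23}.

\begin{theorem}[Thm.~\ref{thm:hideouts}]
For every integer $r\ge1$ there are a number $k$ and a class of unbounded radius-$r$ flip-width whose graphs have no $(r,k,d)$-hideout, for any $d$. For $r=1$, this class has bounded symmetric difference.
\end{theorem}

\paragraph{Related work}
For $r=\infty$, flip-width is functionally equivalent to rank-width~\cite{Tor23}, and so it has an fpt approximation by~\cite{OS06}. For finite radii, recent work has centered on the related merge-width parameters of Dreier and Toru\'nczyk~\cite{DT25}. Drabik et al.~\cite{DDG26} approximate merge-width in time $2^nn^{O(1)}$, losing a constant factor in the radius. Dreier, M\"ahlmann, Pilipczuk and Toru\'nczyk~\cite{DMPT26} compute merge sequences of width $n^{o(1)}$ in polynomial time on every monadically dependent class, and deduce that these classes have almost bounded flip-width. This led to fpt model checking on such classes~\cite{DMT26}. These width bounds grow with $n$, and they assume tameness at all radii. Theorem~\ref{thm:main} concerns one radius and assumes nothing about larger ones.

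We borrow several ideas. Describing flips by neighborhoods of vertices, with the help of a duality from VC theory, goes back to Bonnet et al.~\cite{BDG22} and to~\cite{Tor23}. Lemma~\ref{lem:part} is the observation behind the near-twin lemma of~\cite{Tor23}. Havens are adapted from Seymour and Thomas~\cite{ST93}. Lemma~\ref{lem:sparse} is a sparse partition in the sense of Jia et al.~\cite{JLN05}, and we prove it by the ball-growing method of \cite{AP90,LS93}.

\paragraph{Organization}
Section~\ref{sec:orders} defines elimination orders and shows how to find them. Section~\ref{sec:vc} bounds the VC-dimension. Section~\ref{sec:strategy} turns elimination orders into strategies, and Section~\ref{sec:apx} completes the proofs of the main theorems. Section~\ref{sec:hideouts} treats hideouts, and Section~\ref{sec:discussion} lists what remains open. The proof of the lemma marked ($\ast$) is in the appendix.

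\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $G$ is a finite simple graph with nonempty vertex set $V$, and $r\ge1$ is an integer. Logarithms are binary, except for $\ln$. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise. For a graph $H$, we write $B^t_H(X)$ for the set of vertices at distance at most $t$ from $X$, and $N_H[X]=B^1_H(X)$.

Let $\adj(u,v)\in\{0,1\}$ indicate adjacency in $G$, with $\adj(u,u)=0$. Put $D(u,v)=N_G(u)\triangle N_G(v)$, and write $D(e)=D(u,v)$ for a pair $e=\{u,v\}$. We often use the triangle inequality
\[
D(u,w)\subseteq D(u,v)\cup D(v,w).
\]
For a set $A\subseteq V$ and a family $\cA$ of such sets, define
\[
\partial A=A\cup\bigcup_{u,v\in A}D(u,v),\qquad \partial\cA=\bigcup_{A\in\cA}\partial A.
\]

\subsection{Flip-width}
Let $\cP$ be a partition of $V$. A \emph{$\cP$-flip} $H$ of $G$ is given by a symmetric function $g\colon V\times V\to\{0,1\}$ that is constant on $P\times P'$ for all $P,P'\in\cP$. We call $g$ the \emph{guess} of $H$. Distinct vertices $u,w$ are adjacent in $H$ exactly when the guess is wrong, that is, when $g(u,w)\ne\adj(u,w)$. If $|\cP|\le k$, then $H$ is a \emph{$k$-flip}.

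The \emph{flipper game} of radius $r$ and width $k$ starts with $G_0=G$ and a vertex $v_0$ chosen by the runner. In round $i\ge1$ the flipper names a $k$-flip $G_i$ of $G$, and then the runner chooses $v_i\in B^r_{G_{i-1}}(v_{i-1})$. The flipper wins as soon as $v_i$ is isolated in $G_i$. The least $k$ for which the flipper can force a win is $\fw_r(G)$. Clearly $\fw_1(G)\le\fw_r(G)\le|V|$.

For $S\subseteq V$, vertices $u,v$ have the same \emph{$S$-type} if $D(u,v)\cap S=\emptyset$. A flip is \emph{$k$-definable} if its partition is the partition into $S$-types for some $S$ with $|S|\le k$. Using $k$-definable flips in place of $k$-flips gives the parameter $\dfw_r(G)$. We have $\fw_r(G)\le2^{\dfw_r(G)}$.

\begin{lemma}\label{lem:part}
If $H$ is a $\cP$-flip of $G$ and $A$ lies in one part of $\cP$, then $\partial A\subseteq N_H[A]$.
\end{lemma}
\begin{proof}
If $u,v\in A$ and $w\in D(u,v)$, then $g(u,w)=g(v,w)$, so one of these two guesses is wrong.
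\end{proof}

An \emph{$(r,k)$-haven} is a nonempty family $\cH$ of vertex sets, each of size at least two, such that for every $X\in\cH$ and every $k$-flip $H$ there is $v\in X$ with $B_H^r(v)\in\cH$.

\begin{lemma}\label{lem:haven}
If $G$ has an $(r,k)$-haven, then $\fw_r(G)>k$.
\end{lemma}
\begin{proof}
As $G$ is a $1$-flip of itself, the runner can choose $v_0$ with $B^r_G(v_0)\in\cH$. The runner can then keep $B^r_{G_i}(v_i)\in\cH$ forever, and so is never isolated.
\end{proof}

\subsection{Vapnik--Chervonenkis dimension}
A set $S\subseteq V$ is \emph{shattered} if there are $2^{|S|}$ distinct $S$-types. The largest size of a shattered set is $\VCdim(G)$. By the Sauer--Shelah lemma \cite{Sau72,She72}, there are at most $(|S|+1)^{\VCdim(G)}$ $S$-types for every $S$. Hence
\begin{equation}\label{eq:sauer}
\fw_r(G)\le(\dfw_r(G)+1)^{\VCdim(G)}.
\end{equation}
The VC-dimension of a binary relation is the larger of the VC-dimensions of its system of rows and its system of columns.

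\begin{fact}[{\cite[Thm.~E.2]{Tor23}}]\label{fact:duality}
Let $\sim$ be a relation between finite sets $A$ and $B$, of VC-dimension at most $d$, where $d\ge1$. Then at least one of the following holds:
\begin{enumerate}
\item there is $A'\subseteq A$ of size $O(d)$ such that every $b\in B$ has some $a\in A'$ with $a\sim b$;
\item there is $B'\subseteq B$ of size $O(d)$ such that every $a\in A$ has some $b\in B'$ with $a\not\sim b$.
\end{enumerate}
\end{fact}

We also use a special case of Hoeffding's inequality~\cite{Hoe63}.

\begin{fact}\label{fact:hoeffding}
A Hamming ball of radius $a/4$ contains at most an $\exp(-a/8)$ fraction of $\{0,1\}^a$.
\end{fact}

\section{Elimination orders}\label{sec:orders}

Fix the radius $r$. A \emph{system} is a tuple $F=(F_0,\dots,F_{r-1})$ of graphs on $V$. An edge of $F_t$ stands for a pair that the flipper can afford to put in one part, if the runner reaches it after $t$ steps. We will follow the runner through the rest of the current move and through the next one. For this reason we set $F_{r+t}=F_t$ for $0\le t<r$.

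\begin{definition}
For $0\le t\le2r-1$, a \emph{$t$-chain} is a sequence $\cA_t,\dots,\cA_{2r-1}$ of families of vertex sets such that
\[
\partial\cA_j\subseteq\bigcup\cA_{j+1}\qquad\text{for }t\le j<2r-1.
\]
It \emph{covers} $X$ if $X\subseteq\bigcup\cA_t$. For integers $K,\rho\ge1$, a set $X$ is \emph{$(t;K,\rho)$-small} in $F$ if it is covered by a $t$-chain in which each $\cA_j$ consists of at most $K$ sets of diameter at most $\rho$ in $F_j$.
\end{definition}

Diameters are measured by distances in the whole graph $F_j$. We use the following properties without further mention.
\begin{itemize}
\item Singletons are small, subsets of small sets are small, and small sets stay small when edges are added to $F$.
\item The union of $t$-chains, taken index by index, is a $t$-chain.
\item Every tail of a chain covering $X$ covers $X$, since $A\subseteq\partial A$. So a $(t;K,\rho)$-small set is $(j;K,\rho)$-small for all $t\le j\le2r-1$.
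\end{itemize}

\begin{definition}
Let $(e_1,t_1),\dots,(e_\ell,t_\ell)$ be an enumeration of $\binom V2\times\{0,\dots,r-1\}$. Let $F^i$ be the system in which $F^i_t$ has the edges $e_j$ with $j\le i$ and $t_j=t$. The enumeration is a \emph{$(K,\rho)$-elimination order} of radius $r$ if $\partial e_i$ is $(t_i+1;K,\rho)$-small in $F^{i-1}$, for every $i$.
\end{definition}

For example, a $(K,1)$-elimination order of radius one is an order on the pairs of vertices in which each set $\partial e$ is covered by $K$ cliques of the graph of earlier pairs.

\begin{definition}
A system $F$ is \emph{$k$-closed} if for all $0\le t<r$, every pair $e$ for which $\partial e$ is $(t+1;2k,1)$-small in $F$ is an edge of $F_t$. It is a \emph{$k$-obstruction} of radius $r$ if, in addition, some $F_t$ is not a complete graph.
\end{definition}

\subsection{Obstructions}

\begin{lemma}\label{lem:obstruction}
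If $G$ has a $k$-obstruction of radius $r$, then $\fw_r(G)>k$.
\end{lemma}
\begin{proof}
Let $F$ be the obstruction, and let $\cH$ consist of the sets that are not $(r;k,1)$-small in $F$. These sets have size at least two. We show that $\cH$ is a haven.

Let $H$ be a $\cP$-flip with $|\cP|\le k$. Let $X$ be a set such that $B^r_H(v)\notin\cH$ for all $v\in X$. We claim that
\begin{equation}\label{eq:clique}
P\cap B^t_H(X)\text{ is a clique of }F_t,\qquad\text{for all }P\in\cP\text{ and }0\le t<r.
\end{equation}
We use downward induction on $t$. Let $e$ be a pair in $P\cap B^t_H(X)$, and pick $v,v'\in X$ with $e\subseteq B^t_H(\{v,v'\})$. For $t<j<r$, let $\cA_j$ consist of the intersections of $B^j_H(\{v,v'\})$ with the parts of $\cP$. These are cliques of $F_j$ by induction. Let $\cA_r,\dots,\cA_{2r-1}$ be the union of the chains witnessing that $B_H^r(v)$ and $B_H^r(v')$ are small. By Lemma~\ref{lem:part}, the sequence $\cA_{t+1},\dots,\cA_{2r-1}$ is a chain covering $\partial e$. So $\partial e$ is $(t+1;2k,1)$-small, and $e$ is an edge of $F_t$. This proves~\eqref{eq:clique}.

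By~\eqref{eq:clique} and Lemma~\ref{lem:part}, the families $\{P\cap B^t_H(X):P\in\cP\}$, placed at the indices $r+t$, witness that $X\notin\cH$. This is the contrapositive of the haven condition.

Finally, if $\cH$ were empty, then~\eqref{eq:clique} with $X=V$, $H=G$ and $\cP=\{V\}$ would make every $F_t$ complete. So $\cH$ is a haven, and Lemma~\ref{lem:haven} applies.
\end{proof}

\subsection{The greedy algorithm}

\begin{theorem}\label{thm:greedy}
Given $G$ and $r,k\ge1$, one can compute in time polynomial in $|V|$, $r$ and $\log k$ either a $k$-obstruction of radius $r$, or a $(K,\rho)$-elimination order of radius $r$ together with its chains, where
\[
K=(2k)^{2r-1}\,4^{r(2r-2)}\qquad\text{and}\qquad\rho=2^{2r-1}.
\]
\end{theorem}

The algorithm builds chains greedily, so it may group vertices differently from an optimal chain. The next lemma shows that the effect of this is limited to a few extra pairs.

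\begin{lemma}\label{lem:link}
Let $\cA$ be a family of vertex sets, and let $\Pi$ be a set of pairs of vertices of $\bigcup\cA$. There is $\Pi'\subseteq\Pi$ with $|\Pi'|\le|\cA|$ such that
\[
\bigcup_{e\in\Pi}D(e)\subseteq\partial\cA\cup\bigcup_{e\in\Pi'}D(e).
\]
\end{lemma}
\begin{proof}
Assign each vertex of $\bigcup\cA$ to a member of $\cA$ containing it. This turns $\Pi$ into the edge set of a multigraph on $\cA$. Let $\Pi'$ be a spanning forest. The two vertices of any $e\in\Pi$ are joined by a sequence in which consecutive vertices either lie in a common member of $\cA$ or form a pair in $\Pi'$. Apply the triangle inequality along this sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
For $1\le i\le2r-1$ define
\[
K_i=2k+\sum_{h=1}^{i-1}2^hK_hK_{i-h}.
\]
Since $1+\sum_{h<i}2^h\le4^r$, induction gives $K_i\le(2k)^i4^{r(i-1)}\le K$. Call a $(t+1)$-chain \emph{graded} in $F$ if, for each $i$, its family with index $t+i$ has at most $K_i$ sets, each of diameter at most $2^i$ in $F_{t+i}$.

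\emph{The test.} Given a system $F$, a pair $e$ and $0\le t<r$, put $Y_1=\partial e$. For $i=1,\dots,2r-1-t$ do the following.
\begin{itemize}
\item Choose a maximal set $Z_i\subseteq Y_i$ with pairwise distances greater than $2^{i-1}$ in $F_{t+i}$.
\item Let $\cB_{t+i}$ consist of the sets $\{y\in Y_i:\dist_{F_{t+i}}(y,z)\le2^{i-1}\}$, for $z\in Z_i$.
\item Put $Y_{i+1}=\partial\cB_{t+i}$.
\end{itemize}
We say that $(e,t)$ \emph{passes} if $|Z_i|\le K_i$ for all $i$. In that case the families $\cB_j$ form a graded chain covering $\partial e$.

\emph{The algorithm.} Start with edgeless graphs. While some $(e,t)$ with $e\notin E(F_t)$ passes, add $e$ to $F_t$. This takes polynomial time. If all the graphs become complete, we have found the required order.

Otherwise, let $F$ be the final system. We show that it is $k$-closed. Suppose that a chain $\cA$ witnesses that $\partial e$ is $(t+1;2k,1)$-small in $F$. It suffices to show that $(e,t)$ passes.

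First note that for $j<2r-1$, every edge $f$ of $F_j$ has a graded $(j+1)$-chain covering $\partial f$. For $j<r$, take the chain found when $f$ was added. For $j\ge r$, take the chain found when $f$ was added to $F_{j-r}$, increase all indices by $r$, and discard those exceeding $2r-1$.

We construct sets $E_h\subseteq E(F_{t+h})$ with $|E_h|\le2^hK_h$, keeping the following invariant:
\begin{quote}
$Y_i$ is covered by the $(t+i)$-chain obtained as the union of the tail of $\cA$ and the tails of the graded $(t+h+1)$-chains of all $f\in E_h$, for $1\le h<i$.
\end{quote}
This holds for $i=1$. Assume that it holds for $i$, and let $\mathcal D$ be the first family of this chain. Then $|\mathcal D|\le2k+\sum_{h<i}|E_h|K_{i-h}\le K_i$. Each member of $\mathcal D$ has diameter at most $2^{i-1}$ in $F_{t+i}$, so it contains at most one vertex of $Z_i$. Hence $|Z_i|\le K_i$.

If $t+i<2r-1$, apply Lemma~\ref{lem:link} to $\mathcal D$ and to the pairs that lie in a common member of $\cB_{t+i}$. It returns at most $K_i$ pairs, each joined by a path of length at most $2^i$ in $F_{t+i}$. Let $E_i$ consist of the edges of these paths. Then $Y_{i+1}\subseteq\partial\mathcal D\cup\bigcup_{f\in E_i}D(f)$, which gives the invariant for $i+1$.
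\end{proof}

\section{VC-dimension}\label{sec:vc}

To apply~\eqref{eq:sauer}, we need a good bound on the VC-dimension and a way to verify it. The bound in \cite[Thm.~5.24]{Tor23} is linear in $\fw_1(G)$. A logarithmic bound holds.

\begin{lemma}\label{lem:logvc}
Every graph $G$ satisfies $\VCdim(G)\le32\ln(8\fw_1(G))$.
\end{lemma}
\begin{proof}
Let $S$ be a shattered set of size $d>32\ln(8k)$, and let $Y$ contain one vertex of each $S$-type. We show that the sets $X$ with $|X\cap S|\ge d/4$ or $|X\cap Y|\ge|Y|/8$ form a $(1,k)$-haven. They all have at least two elements.

Let $H$ be a $k$-flip with guess $g$, and let $A\subseteq S$ have size at least $d/4$. Say that $y\in Y$ is \emph{predicted on $A$} if $g(y,x)$ is wrong for at most $|A|/4$ vertices $x\in A$. There are at most $k$ distinct functions $g(y,\cdot)$. So by Fact~\ref{fact:hoeffding}, the fraction of $Y$ predicted on $A$ is at most $k\exp(-d/32)<1/8$.

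If $|X\cap S|\ge d/4$, take $A=X\cap S$. By averaging, some $x\in A$ has $|N_H[x]\cap Y|\ge\frac78\cdot\frac14|Y|\ge|Y|/8$. If $|X\cap Y|\ge|Y|/8$, then some $y\in X\cap Y$ is not predicted on $S$, and so $|N_H[y]\cap S|\ge d/4$.
\end{proof}

An elimination order tells us where to look for shattered sets. Consider a $(K,2)$-elimination order of radius one. The chain of a pair $e$ is then a single family of at most $K$ sets. Form $T_e$ by choosing one vertex from each of its nonempty members.

\begin{lemma}\label{lem:testvc}
In this setting, let $h\ge\ln(2K)$ be an integer. If $\VCdim(G)\ge24h$, then some $T_e$ has a shattered subset of size $h$. In particular, $\VCdim(G)<24(K+1)$.
\end{lemma}
\begin{proof}
Let $S$ be a shattered set of size $d=24h$, and let $Y$ contain one vertex of each $S$-type. Call $y,y'\in Y$ \emph{far} if $|D(y,y')\cap S|>d/4$. Each system $F^i$ is a single graph. Let $i\ge1$ be least such that some far pair $y,y'$ is at distance at most two in $F^i$.

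A set of diameter at most two in $F^{i-1}$ contains no far pair. By Fact~\ref{fact:hoeffding}, it contains at most $\exp(-3h)|Y|$ vertices of $Y$. Therefore
\[
|D(f)\cap Y|\le K\exp(-3h)|Y|\qquad\text{for every edge $f$ of $F^i$}.
\]

Some edge $e$ on a shortest path from $y$ to $y'$ in $F^i$ has $|D(e)\cap S|>d/8\ge h$. Pick distinct $x_1,\dots,x_h\in D(e)\cap S$. Each $x_j$ is at distance at most two in $F^i$ from some $x_j'\in T_e$. So the set $W=\bigcup_jD(x_j,x_j')$ satisfies
\[
|W\cap Y|\le2hK\exp(-3h)|Y|<2^{-h}|Y|.
\]
Each adjacency pattern on $x_1,\dots,x_h$ is realized by $2^{-h}|Y|$ vertices of $Y$, and hence by a vertex outside $W$. That vertex has the same pattern on $x'_1,\dots,x'_h$. Thus the vertices $x_j'$ are distinct and form a shattered set.

For the last assertion, take $h=K+1$.
\end{proof}

\section{From elimination orders to strategies}\label{sec:strategy}

This section proves the converse to Theorem~\ref{thm:greedy}.

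\begin{theorem}\label{thm:strategy}
Suppose that $G$ has a $(K,\rho)$-elimination order of radius $r$, and that $\VCdim(G)\le d$, where $d\ge1$. Then
\[
\dfw_r(G)\le(2rK\rho d)^{O(r)}.
\]
\end{theorem}

We keep the assumption $\VCdim(G)\le d$ for the whole section.

\subsection{Three tools}

The first tool is the source of the logarithm. Pseudometrics may take the value $\infty$.

\begin{lemma}[$\ast$]\label{lem:sparse}
Let $\lambda,\sigma\ge1$ be integers. Suppose that a finite pseudometric space is covered by at most $2^{\lambda-1}$ sets of diameter at most $\sigma$. Then it has a partition into at most $2^{\lambda-1}$ \emph{clusters} of diameter at most $6\sigma\lambda$, such that every set of diameter at most $\sigma$ meets at most $\lambda$ clusters.
\end{lemma}

The second tool will make our flips definable. For a set $E$ of vertex pairs, say that $Z\subseteq V$ is \emph{$a$-covered by $E$} if $Z$ lies in a union of at most $a$ sets $D(e)$ with $e\in E$.

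\begin{lemma}\label{lem:witness}
For every integer $a\ge1$ there is an integer $b=O(a^3d^2)$ with the following property. For all $E$ and $Z$ there is $W\subseteq Z$ with $|W|\le b$ such that, if $W$ is $a$-covered by $E$, then $Z$ is $b$-covered by $E$.
\end{lemma}
\begin{proof}
For $I\subseteq E$ with $|I|\le a$ and for $z\in Z$, write $I\sim z$ if $z\in\bigcup_{e\in I}D(e)$. This depends only on the adjacency of $z$ to at most $2a$ vertices. By the Sauer--Shelah lemma, the relation has at most $(p+1)^{2ad}$ patterns on any $p$ vertices $z$. It has at most $(2ap+1)^d\le(p+1)^{2ad}$ patterns on any $p$ sets $I$. So its VC-dimension is $O(a^2d^2)$.

Apply Fact~\ref{fact:duality}. In the first case $Z$ is $O(a^3d^2)$-covered, and we take $W=\emptyset$. In the second case we obtain a set $W$ of size $O(a^2d^2)$ that is not $a$-covered.
\end{proof}

Suppose that $u$ lies in a cluster with center $c$. We would like to guess $\adj(c,w)$ for the pair $uw$, but this rule is not symmetric. The third tool makes it symmetric. Its point is that $u$ pays only for the clusters that $D(u,c)$ already meets.

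\begin{lemma}\label{lem:sym}
There is an absolute integer constant $\gamma$ with the following property. Let $\cK$ be a family of disjoint vertex sets, each $C\in\cK$ having a center $c_C\in C$. There are a symmetric function $g\colon V\times V\to\{0,1\}$ and sets $P_{C,C'}$, for $C,C'\in\cK$, such that:
\begin{enumerate}
\item $c_C\in P_{C,C'}\subseteq C$ and $|P_{C,C'}|\le\gamma d$;
\item if $u\in C\in\cK$, $w\in V$ and $g(u,w)\ne\adj(c_C,w)$, then there are $C'\in\cK$ and $p\in P_{C,C'}$ with
\[
D(u,c_C)\cap P_{C',C}\ne\emptyset\qquad\text{and}\qquad w\in D(p,c_C).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $P_{C,C'}=\{c_C\}$. Consider an ordered pair $(C,C')$, possibly with $C=C'$. Write $c,c'$ for the centers and $\eps=\adj(c,c')$. Let
\[
A_{C,C'}=\{u\in C:\adj(u,c')\ne\eps\}.
\]
Put $A=A_{C,C'}$ and $B=C'\setminus A_{C',C}$. If $A\neq\emptyset$, fix $p_0\in A$ and add it to $P_{C,C'}$. Then apply Fact~\ref{fact:duality} to the relation $\adj(u,w)\ne\eps$ on $A\times B$, and fix one of the two outcomes.
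\begin{itemize}
\item[(I)] There is $A'\subseteq A$ of size $O(d)$ such that each $w\in B$ has some $p\in A'$ with $\adj(p,w)\ne\eps$. Add $A'$ to $P_{C,C'}$.
\item[(II)] There is $B'\subseteq B$ of size $O(d)$ such that each $u\in A$ has some $p'\in B'$ with $\adj(u,p')=\eps$. Add $B'$ to $P_{C',C}$.
\end{itemize}
For $u\in C$ and $w\in C'$, define
\[
g(u,w)=g(w,u)=
\begin{cases}
\eps&\text{if }u\notin A_{C,C'}\text{ and }w\notin A_{C',C},\\
1-\eps&\text{if }u\in A_{C,C'}\text{ and }w\in A_{C',C},\\
1-\eps&\text{if }u\in A\text{ and }w\in B,\text{ in outcome (I)},\\
\adj(p_0,w)&\text{if }u\in A\text{ and }w\in B,\text{ in outcome (II)}.
\end{cases}
\]
The remaining pairs of $C\times C'$ are handled by $(C',C)$. For $u\in C$ and $w\notin\bigcup\cK$, put $g(u,w)=g(w,u)=\adj(c,w)$. Put $g=0$ on all other pairs.

The second condition needs checking only for $u\in A$ and $w\in B$, in both orders, since elsewhere its premise fails. For such a pair, $\adj(c,w)=\eps$ and $\adj(c',u)=1-\eps$.

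Suppose that $g(u,w)\ne\adj(c,w)$. We have $c'\in D(u,c)\cap P_{C',C}$. Also $w\in D(p,c)$, for a suitable $p\in A'$ in outcome (I), and for $p=p_0$ in outcome (II).

Suppose that $g(w,u)\ne\adj(c',u)$. Then we are in outcome (II), and $\adj(p_0,w)=\eps\ne\adj(p_0,c')$. Hence $p_0\in D(w,c')\cap P_{C,C'}$. Moreover, $u\in D(p',c')$ for some $p'\in B'\subseteq P_{C',C}$.
\end{proof}

\subsection{One round of the game}

Fix the elimination order, with its systems $F^0,\dots,F^\ell$. Call a set \emph{$(t,i)$-small} if it is $(t;K,\rho)$-small in $F^i$.

\paragraph{Parameters}
Put $Q=2rK\rho d$. Let $b$ be given by Lemma~\ref{lem:witness} for $a=3\rho$, and put $\sigma=b+2\rho$. For an integer $\lambda\ge1$, define
\begin{gather*}
M=2^{\lambda-1},\qquad\Delta=7\sigma\lambda,\qquad q=rK\lambda,\\
L'=1+(2K+q)\Delta,\qquad L=L'(1+\gamma dq^2\Delta),\qquad m=L^r.
\end{gather*}
We need
\begin{equation}\label{eq:fix}
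mK(1+K\Delta)^r\le M.
\end{equation}
The left side is at most $(Q\lambda)^{\alpha r}$ for an absolute constant $\alpha$. Take $\lambda=\lceil\beta r\log Q\rceil$ with $\beta\ge1$. Then $\lambda\le2\beta Q^2$, so the logarithm of the left side is at most $\alpha(3+\log(2\beta))\,r\log Q$. Thus~\eqref{eq:fix} holds for a large enough absolute constant $\beta$. With this choice, $M\le Q^{O(r)}$.

\begin{lemma}\label{lem:round}
Let $i\ge1$, and let $X$ be a union of at most $m$ sets that are $(r,i)$-small. There is a $Q^{O(r)}$-definable flip $H$ such that, for every $v\in X$, the ball $B^r_H(v)$ is a union of at most $m$ sets that are $(r,i-1)$-small.
\end{lemma}

The rest of this subsection proves the lemma.

\paragraph{Metrics and layers}
For $0\le t<r$, let $E_t$ be the set of all edges of $F^i_0,\dots,F^i_t$. Let $\delta_t(u,v)$ be the least $a$ such that $D(u,v)$ is $a$-covered by $E_t$, or $\infty$ if there is none. This is a pseudometric, and
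\[
\delta_t\le\delta_s\le\dist_{F^i_s}\qquad\text{for }s\le t.
\]
By the definition of an elimination order, $D(e)$ is $(t+1,i-1)$-small for each $e\in E_t$. Therefore:
\begin{equation}\label{eq:pay}
\text{if $\delta_t(u,v)\le a$, then $D(u,v)$ is a union of at most $a$ sets that are $(t+1,i-1)$-small.}
\end{equation}
Define $X_{-1}=\emptyset$, $X_0=X$, and for $0\le t<r$,
\[
X_{t+1}=X_t\cup\bigcup\{D(u,v):u,v\in X_t,\ \delta_t(u,v)\le\Delta\}.
\]

\begin{claim}\label{cl:layers}
For $0\le t<r$, the set $X_t$ is covered by at most $M$ sets of $\delta_t$-diameter at most $\rho$.
\end{claim}
\begin{proof}
Put $M_t=mK(1+K\Delta)^t$. By~\eqref{eq:fix}, it suffices to show that $X_t$ is $(r+t;M_t,\rho)$-small in $F^i$. This holds for $t=0$. Suppose that a chain $\cA$ witnesses it for some $t<r-1$. By Lemma~\ref{lem:link} and~\eqref{eq:pay}, the set $X_{t+1}$ is covered by $\partial\cA_{r+t}$ together with at most $M_t\Delta$ sets that are $(t+1,i-1)$-small. These sets are also $(r+t+1,i)$-small. Adding their chains to the tail of $\cA$ gives families of size at most $M_t+M_t\Delta K=M_{t+1}$.
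\end{proof}

For each $0\le t<r$, choose $Z_t\subseteq X_t$ with $|Z_t|\le M$ such that every vertex of $X_t$ is within $\delta_t$-distance $\rho$ of $Z_t$. For all $z,z'\in Z_t$, apply Lemma~\ref{lem:witness} to $E_t$ and $D(z,z')$, with $a=3\rho$. Let $S_0$ be the union of all the resulting sets $W$, over all $t$. Then $|S_0|\le rM^2b$.

\begin{claim}\label{cl:witness}
Let $0\le t<r$ and $u,v\in X_t$. If $D(u,v)\cap S_0$ is $\rho$-covered by $E_t$, then $\delta_t(u,v)\le\sigma$.
\end{claim}
\begin{proof}
Pick $z,z'\in Z_t$ within $\delta_t$-distance $\rho$ of $u$ and $v$, respectively. The set $W$ chosen for $z,z'$ lies in $D(z,u)\cup(D(u,v)\cap S_0)\cup D(v,z')$, so it is $3\rho$-covered. Hence $\delta_t(z,z')\le b$, and $\delta_t(u,v)\le b+2\rho$.
\end{proof}

\paragraph{The flip}
For each $0\le t<r$, apply Lemma~\ref{lem:sparse} to $X_t\setminus X_{t-1}$ with the pseudometric $\delta_t$. This is possible by Claim~\ref{cl:layers}, and gives a family $\cK_t$ of clusters. Their union $\cK$ is a partition of $X_{r-1}$ into at most $rM$ clusters. Choose a center in each cluster, and let $g$ and the sets $P_{C,C'}$ be given by Lemma~\ref{lem:sym}. Put
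\[
S=S_0\cup\bigcup_{C,C'\in\cK}P_{C,C'}.
\]
Then $S$ contains all the centers, and $|S|\le rM^2b+(rM)^2\gamma d\le Q^{O(r)}$.

Choose a representative of each $S$-type. If the type meets $X_{r-1}$, take the representative from $X_t$ with $t$ as small as possible. Write $u^*$ for the representative of the type of $u$. Let $H$ be the flip with guess
\[
(u,w)\mapsto g(u^*,w^*).
\]
This flip is $|S|$-definable.

For $u\in X_{r-1}$, let $C(u)$ be the cluster containing $u^*$, and let $c(u)$ be its center. If $u\in X_t$ with $t<r$, then $C(u)\in\cK_s$ for some $s\le t$. Also $\delta_t(u,u^*)\le\sigma$, by Claim~\ref{cl:witness}. Since $\delta_t\le\delta_s$, we get:
\begin{equation}\label{eq:near}
\text{if $u\in X_t$ and $t<r$, then $C(u)\cup\{u\}$ lies in $X_t$ and has $\delta_t$-diameter at most $\Delta$.}
\end{equation}

\begin{claim}\label{cl:few}
An $(r,i)$-small set $U$ meets at most $q$ clusters. Moreover, at most $q$ clusters have the form $C(u)$ with $u\in U\cap X_{r-1}$.
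\end{claim}
\begin{proof}
Fix $0\le s<r$. The family with index $r+s$ in the chain of $U$ covers $U$ by at most $K$ sets $A$ of $\delta_s$-diameter at most $\rho$. Each such $A$ meets at most $\lambda$ clusters of $\cK_s$.

For $u,v\in A$, the set $D(u^*,v^*)\cap S_0=D(u,v)\cap S_0$ is $\rho$-covered by $E_s$. By Claim~\ref{cl:witness}, the set $\{u^*:u\in A\}\cap X_s$ has $\delta_s$-diameter at most $\sigma$. So it also meets at most $\lambda$ clusters of $\cK_s$. Summing over $A$ and $s$ gives both bounds.
\end{proof}

\begin{claim}\label{cl:edges}
Let $u\in X_{r-1}$, $C=C(u)$ and $c=c(u)$. Every neighbor $w$ of $u$ in $H$ lies in $D(u,c)$, or lies in $D(p,c)$ for some $p\in P_{C,C'}$, where $C'$ is a cluster that meets $D(u,c)$.
\end{claim}
\begin{proof}
If $w\notin D(u,c)$, then, as $c\in S$,
\[
\adj(c,w^*)=\adj(c,w)=\adj(u,w)\ne g(u^*,w^*).
\]
Lemma~\ref{lem:sym} gives $C'$ and $p\in P_{C,C'}$ such that $D(u^*,c)$ meets $P_{C',C}$ and $w^*\in D(p,c)$. Both $P_{C',C}$ and $\{p,c\}$ lie in $S$. So the same statements hold with $u$ and $w$ in place of $u^*$ and $w^*$.
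\end{proof}

Claim~\ref{cl:edges} and~\eqref{eq:near} imply that $N_H[X_t]\subseteq X_{t+1}$ for $0\le t<r$.

\paragraph{One step of the runner}
The next bound depends on $M$ only through $\lambda=1+\log M$.

\begin{claim}\label{cl:step}
Let $0\le t<r$, and let $U\subseteq X_t$ be $(t,i-1)$-small. Then $N_H[U]$ is a union of at most $L$ sets that are $(t+1,i-1)$-small.
\end{claim}
\begin{proof}
In this proof, call a set \emph{good} if it is $(t+1,i-1)$-small. Both $U$ and all good sets are $(r,i)$-small, so Claim~\ref{cl:few} applies to them. We first cover the set
\[
U'=U\cup\bigcup_{u\in U}D(u,c(u)).
\]
There are at most $q$ clusters $C$ of the form $C(u)$ with $u\in U$. For each of them, fix $u_C\in U$ with $C(u_C)=C$. If $u\in U$ and $C(u)=C$, then
\[
D(u,c_C)\subseteq D(u,u_C)\cup D(u_C,c_C).
\]
By~\eqref{eq:near}, we have $\delta_t(u,u_C)\le2\Delta$ and $\delta_t(u_C,c_C)\le\Delta$.

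Let $\cA_t$ be the first family in the chain of $U$. Then $\partial\cA_t$ is good and contains $U$. By Lemma~\ref{lem:link}, all the sets $D(u,u_{C(u)})$ are covered by $\partial\cA_t$ and at most $K$ of them. So by~\eqref{eq:pay}, the set $U'$ is covered by $1+2K\Delta+q\Delta=L'$ good sets. In particular, it meets at most $L'q$ clusters.

By Claim~\ref{cl:edges}, the set $N_H[U]\setminus U'$ is covered by sets $D(p,c_C)$ with $p\in P_{C,C'}$. There are at most $q$ choices of $C$, at most $L'q$ choices of $C'$, and at most $\gamma d$ choices of $p$. By~\eqref{eq:near} and~\eqref{eq:pay}, each of these sets is a union of at most $\Delta$ good sets. The total number of good sets is at most $L'+L'q^2\gamma d\Delta=L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $v\in X$. The set $\{v\}$ is $(0,i-1)$-small. By Claim~\ref{cl:step} and induction on $t\le r$, the ball $B^t_H(v)$ lies in $X_t$ and is a union of at most $L^t$ sets that are $(t,i-1)$-small. For $t=r$ this is the assertion, since $L^r=m$.
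\end{proof}

\subsection{Proof of Theorem~\ref{thm:strategy}}

All the graphs of $F^\ell$ are complete, so $V$ is $(r,\ell)$-small, and so is the runner's initial ball. For $\ell$ rounds, the flipper applies Lemma~\ref{lem:round} to the set of vertices that the runner can move to. After that, this set $X$ is a union of at most $m$ sets that are $(r,0)$-small. The system $F^0$ has no edges, so $|X|\le mK\le M$.

It remains to isolate all of $X$ with one definable flip. Let $S$ consist of $X$ and one vertex from each nonempty set $D(x,x')$ with $x,x'\in X$. Then $|S|\le M^2$. Choose representatives $u^*$ of the $S$-types, from $X$ whenever possible, and use the guess $(u,w)\mapsto\adj(u^*,w^*)$. For $x\in X$ we have $x^*\in S$ and $D(x,x^*)=\emptyset$. Hence
\[
\adj(x^*,w^*)=\adj(x^*,w)=\adj(x,w)\qquad\text{for all }w\in V.
\]
So every $x\in X$ is isolated, and the flipper wins. All the flips used are $Q^{O(r)}$-definable.\qed

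\section{Approximation and duality}\label{sec:apx}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An edgeless graph has flip-width one, so assume that $\VCdim(G)\ge1$. We may assume that $k\le n$, since $\fw_r(G)\le n$. We may also assume that $r\le n$, since the game is the same for all $r\ge n$.

Run the algorithm of Theorem~\ref{thm:greedy} twice, with radius one and with radius $r$. If either run finds an obstruction, then $\fw_r(G)>k$ by Lemma~\ref{lem:obstruction}.

Otherwise, the first run gives a $(2k,2)$-elimination order of radius one, so $\VCdim(G)=O(k)$ by Lemma~\ref{lem:testvc}. The second run gives a $(K,\rho)$-elimination order of radius $r$ with $K\rho\le(2^rk)^{O(r)}$. By Theorem~\ref{thm:strategy} and~\eqref{eq:sauer},
\begin{equation}\label{eq:final}
\dfw_r(G)\le(2^rk)^{O(r^2)}\qquad\text{and}\qquad\fw_r(G)\le(2^rk)^{O(r^2\VCdim(G))}.
\end{equation}

It remains to obtain the second bound with $\log(2k)$ in place of $\VCdim(G)$. Put $h=\lfloor32\ln(8k)\rfloor+1$. If $n\le(2k)^h$, then this bound follows from $\fw_r(G)\le n$.

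If $n>(2k)^h$, then each set $T_e$ from Lemma~\ref{lem:testvc} has fewer than $n$ subsets of size $h$. We test in polynomial time whether any of them is shattered. If one is, then $\fw_r(G)\ge\fw_1(G)>k$ by Lemma~\ref{lem:logvc}. If none is, then $\VCdim(G)<24h=O(\log(2k))$ by Lemma~\ref{lem:testvc}, and~\eqref{eq:final} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
For $k=\fw_r(G)$, neither run in the previous proof can find an obstruction. So the inequality follows from~\eqref{eq:final}.

The implication 1$\to$2 is Lemma~\ref{lem:obstruction}.

For 2$\to$3, start with edgeless graphs, and add a pair $e$ to $F_t$ whenever $\partial e$ is $(t+1;2k,1)$-small. The final system is $k$-closed, so all its graphs are complete. This gives a $(2k,1)$-elimination order.

For 3$\to$4, consider the entries $(e,0)$ of a $(K,1)$-elimination order. Each set $\partial e$ is covered by the family with index $r$ in its chain, and $F_r=F_0$. So these entries form a $(K,1)$-elimination order of radius one. Lemma~\ref{lem:testvc} bounds the VC-dimension, and Theorem~\ref{thm:strategy} applies.

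Finally, 4$\to$1 follows from $\fw_r(G)\le2^{\dfw_r(G)}$.
\end{proof}

\section{Hideouts}\label{sec:hideouts}

Let $k,d\ge1$. Following \cite[Def.~5.15]{Tor23}, a set $U$ with $|U|>d$ is an \emph{$(r,k,d)$-hideout} if, in every $k$-flip $H$, at most $d$ vertices $v\in U$ have $|B_H^r(v)\cap U|\le d$. Such a set forces $\fw_r(G)>k$. A graph has \emph{symmetric difference} at most $s$ if each of its induced subgraphs with at least two vertices has two vertices whose neighborhoods in that subgraph differ in at most $s$ elements.

Fix $r\ge1$. For $n\ge2$, define a graph $\Gamma_n$ as follows. Take disjoint sets $Z_1,\dots,Z_n$, each consisting of $n$ \emph{hubs}. For every $z\in Z_i$ and every $j\ne i$, attach a new path
\[
z=v_0(z,j),\ v_1(z,j),\ \dots,\ v_{2r-1}(z,j),
\]
called a \emph{leg}. Its last vertex is its \emph{tip}. Let $T_j$ be the set of tips $v_{2r-1}(z,j)$, and add all edges between $T_j$ and $Z_j$. We call these edges the \emph{$j$th biclique}. A hub together with its legs is a \emph{spider}.

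\begin{theorem}\label{thm:hideouts}
The graphs $\Gamma_n$ have the following properties.
\begin{enumerate}
\item If $n>2k^r+rk$, then $\fw_r(\Gamma_n)>k$.
\item $\Gamma_n$ has no $(r,k,d)$-hideout with $k\ge2^{4r+16}$, for any $d\ge1$.
\item If $r=1$, then $\Gamma_n$ has symmetric difference at most $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\cH$ consist of the sets that contain more than $k$ hubs of one set $Z_i$, or more than $k^r$ vertices $v_r(z,j)$ with a common $z$. We show that $\cH$ is an $(r,k)$-haven. Let $X\in\cH$, and let $H$ be a $k$-flip. We use Lemma~\ref{lem:part} repeatedly.

Suppose first that $X$ contains more than $k$ hubs of $Z_i$. Two of them, $z$ and $z'$, lie in one part. For $1\le s\le r$, let $A_s$ be the set of vertices $v_s(z,j)$ that lie in $B^s_H(\{z,z'\})$. Then $|A_1|=n-1$, as each $v_1(z,j)$ lies in $D(z,z')$. For $s<r$, if $v_s(z,j)\in A_s$ shares its part with another vertex of $A_s$, then $v_{s+1}(z,j)\in A_{s+1}$. So $|A_{s+1}|\ge|A_s|-k$, and hence $|A_r|>2k^r$. One of $B^r_H(z)$ and $B^r_H(z')$ contains at least half of $A_r$, and belongs to $\cH$.

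Suppose now that $X$ contains more than $k^r$ vertices $v_r(z,j)$. Among them are two vertices $x=v_r(z,j)$ and $x'=v_r(z,j')$ such that $v_s(z,j)$ and $v_s(z,j')$ share a part for every $r\le s\le2r-1$. By induction along the two legs, both tips lie in $B_H^{r-1}(\{x,x'\})$. Every hub of $Z_j$ is adjacent to exactly one of these tips. So $Z_j\subseteq B^r_H(\{x,x'\})$, and one of the two balls contains at least $n/2>k$ hubs of $Z_j$.

\medskip
(2) Let $|U|>d$. If $d<4r$, isolate $d+1$ vertices of $U$. This needs at most $4r+2^{4r}$ parts, and shows that $U$ is not a hideout. So assume that $d\ge4r$.

Call $v_s(z,j)$ \emph{inner} if $s<r$, and \emph{outer} otherwise. The \emph{block} $V_j$ consists of the inner vertices of the spiders with hub in $Z_j$, and the outer vertices of the legs with tip in $T_j$. The blocks partition the vertex set, and so do the spiders.

Consider a path of length at most $r$ starting at $v\in V_j$. Until it first uses a biclique edge, it stays in the spider of $v$. Within that spider, the only hub or tip at distance less than $r$ from $v$ lies in $Z_j\cup T_j$. So the first biclique edge, if there is one, belongs to the $j$th biclique. From then on the path stays in $V_j$, since all other vertices are at distance at least $r$ from $Z_j\cup T_j$. Moreover, if $v$ is outer, or if the path avoids the hub of $v$, then its initial segment stays in the leg of $v$.

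Call a spider or a block \emph{heavy} if it contains more than $d/2$ vertices of $U$. Split $U$ into the following pieces:
\begin{itemize}
\item for each heavy spider, its inner vertices in $U$;
\item for each heavy block, its vertices in $U$ that have not been used yet;
\item one piece with the rest of $U$.
\end{itemize}
There are at most $4|U|/d+1<5|U|/d$ pieces. So the five largest pieces, or all of them if there are fewer, have a union $A$ with $|A|>d$.

For each chosen piece of the first two kinds, delete the biclique of the block containing it. For each chosen piece of the first kind, also isolate the hub of its spider. The resulting subgraph $H$ arises from at most ten successive flips of pairs of sets, so it is a $2^{20}$-flip.

Let $v\in A\cap V_j$. Either $V_j$ is not heavy, or its biclique was deleted. So paths from $v$ of length at most $r$ that use a biclique edge reach at most $d/2$ vertices of $U$. Also, the spider of $v$ is not heavy, or $v$ is outer, or its hub was isolated. So the other paths reach at most $\max(d/2,2r)=d/2$ vertices of $U$. Thus $|B^r_H(v)\cap U|\le d$ for all $v\in A$, and $U$ is not a hideout.

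\medskip
(3) For $r=1$, every vertex is a hub or a tip. Consider an induced subgraph with at least two vertices. If it contains two tips from one set $T_j$, then their neighborhoods differ in at most two hubs. Otherwise, charge each leg edge to its tip and each biclique edge to its hub. Every vertex is charged at most once, so the average degree is at most two. Hence some two vertices have degrees summing to at most four.
\end{proof}

\section{Discussion}\label{sec:discussion}

For fixed $r$, we obtain a polynomial approximation only on graphs of bounded VC-dimension. The flips of Theorem~\ref{thm:strategy} are always defined by $(2k)^{O_r(1)}$ vertices. The superpolynomial loss arises in~\eqref{eq:sauer}, where we count the types over these vertices. We have not been able to avoid it.

\begin{question}
For fixed $r$, is there a polynomial-time algorithm which concludes that $\fw_r(G)>k$ or that $\fw_r(G)\le(2k)^{O_r(1)}$, for all graphs $G$?
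\end{question}

Our width bounds also depend on $r$. Goal~11.1 of~\cite{Tor23} allows this, but the bounds in Theorem~\ref{thm:old}, which loses a factor in the radius, are independent of $r$.

\begin{question}
Is there a single function $f$ such that $\dfw_r(G)\le f(\fw_r(G))$ for all $r$ and $G$?
\end{question}

\appendix
\section{Sparse partitions}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Choose a set $Z$ of at most $2^{\lambda-1}$ points, and assign every point of the space to a point of $Z$ within distance $\sigma$. We split $Z$ into groups, in stages.

At the start of a stage, all ungrouped points of $Z$ are \emph{available}. While some point $z$ is available, let $B_j$ be the set of available points within distance $3\sigma j$ of $z$. Take the least $j\ge0$ with $|B_{j+1}|\le2|B_j|$. Then $j\le\lambda-1$. Make $B_j$ a group, and declare all of $B_{j+1}$ unavailable for the rest of the stage.

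Each stage groups at least half of the ungrouped points, so there are at most $\lambda$ stages. Two groups formed in the same stage are at distance greater than $3\sigma$.

The clusters are the nonempty sets of points assigned to a common group. Each has diameter at most $6\sigma(\lambda-1)+2\sigma\le6\sigma\lambda$. Two clusters from the same stage are at distance greater than $\sigma$. So a set of diameter at most $\sigma$ meets at most one cluster from each stage.
\end{proof}

\end{document}
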